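\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Completeness of the flows of the}\\[0.3cm]
{\LARGE\bf N=(1$|$1) supersymmetric Toda lattice}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
We find all solutions of bounded order to the symmetry equation of the
$N{=}(1|1)$ supersymmetric Toda lattice which depend smoothly on the
superspace coordinates, on the tau functions and on arbitrary iterated
integrals of the superfield in either light-cone direction. They are
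generated by Sato equations and correspond one-to-one to pairs of super
differential operators without free term. In this class, the known bosonic
and fermionic series exhaust the manifestly supersymmetric flows, $N{=}(2|2)$
is the maximal supersymmetry, and the only local symmetries are the
superconformal ones.

\noindent{\it PACS}: 02.20.Sv; 02.30.Ik; 11.30.Pb

\noindent{\it Keywords}: Integrable hierarchies; Toda lattice;
Supersymmetry; Nonlocal symmetries

\head{1. Introduction.}
This note concerns the $N{=}(1|1)$ supersymmetric two-dimensional Toda lattice
(2DTL) equation
\begin{equation}
D_+D_-\ln v_j=v_{j+1}-v_{j-1},\qquad j\in\bZ,\qquad \{D_+,D_-\}=0,
\label{toda}
\end{equation}
and the hierarchy which Ikeda~\cite{ik} built around it on the model of the
bosonic one~\cite{ut}. A flow $\delta\ln v_j=\sigma_j$ preserves \p{toda} if
the functionals $\sigma_j$ obey the symmetry equation
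\begin{equation}
D_+D_-\sigma_j=\sum_m C_{jm}v_m\sigma_m,\qquad
C_{jm}:=\delta_{m,j+1}-\delta_{m,j-1}.
\label{sym}
\end{equation}

Bosonic solutions of \p{sym} were obtained in~\cite{ls} and fermionic ones
in~\cite{ols1}, by a recursion involving $D_\pm^{-1}$. Their algebra and the
underlying $N{=}(2|2)$ structure were studied in~\cite{ols2,ks}. Lechtenfeld and
Sorin~\cite{note} then supplied Sato equations for the fermionic solutions,
thereby enlarging Ikeda's flow algebra to the Borel subalgebra of the
$N{=}(2|2)$ loop superalgebra. Coordinate-dependent symmetries of $W_\infty$
type~\cite{os} are known for the bosonic 2DTL~\cite{kaj,asvm}, for super KP
hierarchies~\cite{dss,st} and, as bosonic flows, for fermionic Toda
hierarchies~\cite{li}.

The lists of symmetries of \p{toda} obtained in this way come without an upper
bound. In~\cite{ols1,ols2} the general solution of the symmetry equation is
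recorded as unknown, and we have not found it in the later literature. Thus
the request of~\cite{note} for a complete description of the hierarchy leaves
a question open: which flows does \p{toda} admit altogether?

We answer it for a class of nonlocal functionals which contains all local ones
and all iterated integrals of the type used in~\cite{ls,ols1}. Section 2
attaches Sato equations to each pair of super pseudodifferential operators.
This step adapts the standard construction of additional
symmetries~\cite{os,asvm,st}, and the fields are treated as generators of a
differential algebra, as in~\cite{tak}. Section 3 defines the class of
functionals. Section 4 contains the main result, namely that \p{sym} has no
further solutions of bounded order in this class. Section 5 draws the
consequences for the hierarchy. Two ideas in the proof are borrowed: the action
of screening operators on nonlocal fields~\cite{ff,ef}, and the splitting of a
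symmetry of a hyperbolic equation into two characteristic parts~\cite{zs}.

\head{2. Extended Sato equations.}
Let $z^\pm=(x^\pm,\theta^\pm)$, and let
$d_\pm=\partial/\partial\theta^\pm+\theta^\pm\partial/\partial x^\pm$ act on the
explicit coordinate dependence only. Constants are taken from a finite
Grassmann algebra, which may be enlarged when needed. A fermionic flow is
multiplied by an odd constant $\epsilon$, so it suffices to consider even flows.

We view $\sum_k g_{k,j}e^{k\partial}$ as the $\bZ\times\bZ$ matrix with entry
$g_{k,j}$ at position $(j,j+k)$. The subscript $+$ ($-$) selects the diagonals
$k\ge0$ ($k<0$). A matrix $M$ is called even if $M_{jl}$ has Grassmann parity
$l-j$, and then $M^*:=JMJ$ with $J:=(-1)^j$. In the notation of~\cite{note}, put
\begin{equation}
W^\pm=\sum_{k\ge0}w^\pm_{k,j}e^{\pm k\partial},\qquad
\Lambda^\pm=(\pm1)^{j+1}e^{\pm\partial},\qquad
\Pi^\pm=\pm J\Lambda^\pm ,
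\end{equation}
where $W^\pm$ are even, $w^-_{0,j}=1$ and $w^+_{0,j}=e^{\phi_j}$. Denote by $\cA$
the algebra of smooth functions of $z^\pm$ and of finitely many of the
independent variables $\phi_j$ and $w^\pm_{k,j}$, $k\geq1$. Derivations are always
understood to act by the chain rule. The total derivatives $D_\pm$ act on the
coordinates as $d_\pm$, and on the fields by the first Sato equations
of~\cite{ik},
\begin{gather}
D_\pm W^\mp=B_\pm W^\mp-(W^\mp)^*\Lambda^\pm,\qquad D_\pm W^\pm=B_\pm W^\pm,
\label{sato}\\
B_+=e^\partial+u_j,\quad B_-=v_je^{-\partial},\quad
u_j=-w^-_{1,j}-w^-_{1,j+1},\quad v_j=(-1)^{j+1}e^{\phi_j-\phi_{j-1}}.\nonumber
\end{gather}
They give $D_+\phi_j=u_j$ and $D_+D_-\phi_j=v_j+v_{j+1}$, and hence \p{toda}.

Let $P=(P^+,P^-)$ be a pair of even matrices depending on $z^\pm$ only, such that
$P^+$ has finitely many nonzero diagonals above the main one and $P^-$ finitely
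many below it. Define a derivation $\delta_P$ of $\cA$ by $\delta_Pz^\pm=0$ and
\begin{equation}
\begin{gathered}
\delta_PW^\mp=AW^\mp-W^\mp P^\pm,\\
A:=(M^+)_++(M^-)_-,\qquad M^\pm:=W^\mp P^\pm(W^\mp)^{-1}.
\end{gathered}
\label{flow}
\end{equation}
All entries here are finite sums. Observe that $A$ is the only band matrix which
makes $\delta_PW^-$ strictly lower triangular and $\delta_PW^+$ upper triangular.
On the superfields,
\begin{equation}
\delta_P\phi_j=M^+_{jj}-M^-_{jj},\qquad
\delta_P\ln v_j=\delta_P\phi_j-\delta_P\phi_{j-1}.
\label{dphi}
\end{equation}
The choices $P^\pm=(\Lambda^\pm)^{2k}$, $\epsilon(\Lambda^\pm)^{2k+1}$ and
$\epsilon(\Pi^\pm)^{2k+1}$, with $P^\mp=0$, reproduce Ikeda's flows $D^\pm_{2k}$,
$\epsilon D^\pm_{2k+1}$ and the flows $\epsilon\hD^\pm_{2k+1}$ of~\cite{note}.

For two pairs $P,Q$ with band matrices $A_P,A_Q$, eqs.~\p{flow} give
\[
[\delta_P,\delta_Q]W^\mp=\bigl(\delta_PA_Q-\delta_QA_P+[A_Q,A_P]\bigr)W^\mp
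-W^\mp[Q^\pm,P^\pm].
\]
By the uniqueness of $A$, the algebra of the flows is
\begin{equation}
[\delta_P,\delta_Q]=\delta_{[Q,P]}.
\label{alg}
\end{equation}

Next we select flows which commute with $D_\pm$. On even matrices,
$\Delta:=JD_\pm$ obeys the ordinary Leibniz rule. Eqs.~\p{sato} take the form
$\Delta W=bW-W\kappa$ with $b=JB_\pm$, where $\kappa=J\Lambda^\pm$ for $W=W^\mp$ and
$\kappa=0$ for $W=W^\pm$. Writing $P$ for the matrix which accompanies $W$ in
\p{flow}, we obtain
\begin{equation}
[\Delta,\delta_P]W=\bigl(\Delta A-\delta_Pb+[A,b]\bigr)W
+W\bigl([\kappa,P]-\Delta P\bigr).
\label{comm}
\end{equation}
The last bracket vanishes in all cases if
\begin{equation}
d_\mp P^\pm=0,\qquad d_\pm P^\pm=\Lambda^\pm P^\pm-(P^\pm)^*\Lambda^\pm .
\label{cond}
\end{equation}
The first bracket is then strictly lower triangular (take $W=W^-$) and also
upper triangular (take $W=W^+$), so it is zero. Thus \p{cond} implies
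$[D_\pm,\delta_P]=0$. It also gives $\Delta M=[b,M]$ for $M=M^+$ and $M=M^-$, that is,
\begin{equation}
D_\pm M=B_\pm M-M^*B_\pm .
\label{lax}
\end{equation}

To solve \p{cond}, put $s_j:=(-1)^{j(j-1)/2}$, $E^+_j:=d_+^{\,j}$ and
$E^-_j:=s_jd_-^{-j-1}$, so that $d_\pm E^\pm_j=\sum_l\Lambda^\pm_{jl}E^\pm_l$. For
even super pseudodifferential operators
$\cP^\pm=\sum_{p\le K}c^\pm_p(z^\pm)d_\pm^{\,p}$ define $P^\pm$ by
\begin{equation}
E^\pm_j\circ\cP^\pm=\sum_lP^\pm_{jl}E^\pm_l .
\label{pdo}
\end{equation}
Composing with $d_\pm$ from the left gives \p{cond}. Conversely, \p{cond} says
that the operators $\sum_lP^\pm_{jl}E^\pm_l$ obey the same recursion in $j$ as the
$E^\pm_j$, so they equal $E^\pm_j\circ\cP^\pm$ for a unique $\cP^\pm$. The
correspondence preserves products. We write $\delta_{\cP}$ for the flow of the
pair $\cP=(\cP^+,\cP^-)$. Terms with $p\le0$ do not affect $v_j$, since their
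contribution to $\delta_\cP\phi_j$ is $c_0^+-c_0^-$ for every $j$.

\head{3. Nonlocal functionals.}
We admit all the iterated integrals
\begin{equation}
I^\pm_{m_1\dots m_k}=D_\mp^{-1}v_{m_1}D_\mp^{-1}v_{m_2}\cdots D_\mp^{-1}v_{m_k},
\qquad \xi^\pm_m:=I^\pm_m ,
\label{int}
\end{equation}
with arbitrary lattice labels, which we call letters. Their precise meaning is
as follows. Let $\cS^\pm$ be the vector space with basis $1$ and
$I^\pm_{m_1\dots m_k}$, the latter of degree $k$ and parity $k$. Let $e^\pm_m$ delete
the first letter if it equals $m$, and give zero otherwise. An element of
$\cS^\pm$ is determined by its constant term and its images under the $e_m^\pm$.
The product on $\cS^\pm$ is the super shuffle product: the constant term is
multiplicative, and the $e^\pm_m$ are odd derivations. From now on an omitted
superscript on $I,\xi,e,\cS$ and the related objects means $+$.

The algebra $\cS$ is the graded dual of the enveloping algebra of the free Lie
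superalgebra $\fn=\bigoplus_{k\ge1}\fn_k$ generated by the $e_m$. By the
Poincar\'e--Birkhoff--Witt theorem for graded Lie algebras~\cite{mm}, $\cS$ is
therefore freely generated, as a supercommutative algebra, by elements $y_a$ dual
to a basis $X_a$ of $\fn$. Both may be chosen homogeneous in each letter, and
\begin{equation}
X_a=\frac{\partial}{\partial y_a}
+\sum_{\deg y_b>\deg y_a}(X_ay_b)\frac{\partial}{\partial y_b}.
\label{tri}
\end{equation}
The integral $I_{j,j-1,\dots,j-k+1}$ is mapped to $1$ by the nested bracket of
$e_j,e_{j-1},\dots,e_{j-k+1}$. These integrals have different letter contents, so
we may and do include all of them among the $y_a$. The generators $y_a^-$ are
obtained from the $y_a^+$ by reversing the signs of the letters.

We also admit even variables $T_j$, the logarithms of the tau functions, and put
\begin{equation}
v_j=(-1)^{j+1}e^{T_{j-1}-T_{j+1}},\qquad a^\pm_j:=\pm(\xi^\pm_{j-1}-\xi^\pm_{j+1}).
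\end{equation}
A {\it functional\/} is a smooth function of $z^\pm$ and of finitely many of the
$T_j$ and $y^\pm_a$, considered near an arbitrary but fixed base
point.\footnote{One may equally use holomorphic germs, and then the $v_j$ can take
any nonzero values.} It has {\it order\/} at most $K$ if it involves no $y_a^\pm$
of degree above $K$. By \p{tri}, a functional is independent of the $y_a$ of degree
above $K$ exactly when it is annihilated by all $\fn_k$ with $k>K$. We denote by
$\cR^\pm$ the functionals which depend on $z^\pm$ and $y^\pm$ only.

Define odd operators $f^\pm$ on $\cS^\pm$ recursively by $f^\pm1=0$, by the absence
of a constant term in $f^\pm F$, and by
\begin{equation}
\{e^\pm_m,f^\pm\}=-a^\pm_me^\pm_m .
\label{f}
\end{equation}
They are derivations. Indeed, the defect $R(F,G)$ in the Leibniz rule has no
constant term and satisfies $e_mR(F,G)=-R(e_mF,G)-(-1)^{|F|}R(F,e_mG)$, so it
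vanishes by induction on the degree. The total derivatives are now
\begin{equation}
D_\pm:=d_\pm+f^\pm+\sum_m\Bigl(\pm\,\xi^\pm_m\frac{\partial}{\partial T_m}
+v_me^\mp_m\Bigr).
\label{D}
\end{equation}
One has $D_\pm\ln v_j=a_j^\pm$, and \p{int} holds in differentiated form. The
relation $\{D_+,D_-\}=0$ is immediate on $T_j$ and is equivalent to \p{f} on
$\cS^\pm$. Eq.~\p{toda} follows. The involution
\begin{equation}
\rho:\quad z^\pm\to z^\mp,\qquad T_j\to-T_{-j},\qquad
I^\pm_{m_1\dots m_k}\to I^\mp_{-m_1,\dots,-m_k}
\end{equation}
exchanges $D_+$ with $D_-$ and $v_j$ with $v_{-j}$. It maps a solution $\sigma_j$ of
\p{sym} to the solution $\rho(\sigma_{-j})$.

We shall need to move elements of $\fn$ past $D_+$. If $X\in\fn_k$ contains each
letter $m$ exactly $n_m$ times, put $a_X:=\sum_mn_ma_m$. Induction on $k$, using
\p{f} and the Jacobi identity, shows that $[f,X\}=-a_XX+X'$ with $X'\in\fn_{k-1}$,
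where $e_m'=0$ and
\begin{equation}
[e_l,Y\}'=-[e_l,Y'\}+(e_la_Y)\,Y+(Ya_l)\,e_l .
\label{prime}
\end{equation}
Here $e_la_Y$ and $Ya_l$ are numbers, the latter zero unless $Y\in\fn_1$. In
particular, $X'$ contains only letters of $X$. From \p{D} we get
\begin{equation}
XD_+F=(-1)^k\bigl((D_++a_X)XF-X'F\bigr).
\label{XD}
\end{equation}
This holds for every functional $F$ if $k\ge2$, and for $F\in\cR^+$ if $k=1$.
Three consequences will be used repeatedly.

\noindent(a) {\it For any functional $F$ and any $Y\in\fn_k$, $k\ge1$, there is an
$X\in\fn_{k+1}$ with $X'F=YF$.}

We may take $Y$ homogeneous and use descending induction on its largest letter
$l$. If $l$ exceeds all letters occurring in $F$, then $YF=0$. Otherwise,
$e_{l+1}a_Y=-n_l\ne0$. By \p{prime}, $[e_{l+1},Y\}'$ equals $-n_lY$ plus elements of
$\fn_k$ with largest letter $l+1$, to which the induction hypothesis applies.

\noindent(b) {\it Let $\ell$ be a numerical linear combination of the $\xi_m$. If
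$(D_++\ell)F$ is independent of $y^+$, then so is $F$. If in addition $F\in\cR^+$ and
$\ell\ne0$, then $F=0$.}

Suppose that the highest degree of a $y_a^+$ in $F$ is $k\ge1$. Applying
$X\in\fn_{k+1}$ to $(D_++\ell)F$ gives $X'F=0$ by \p{XD}. Then $\fn_kF=0$ by (a), a
contradiction. In the second assertion, $F$ thus depends on $z^+$ only, and the
part of $d_+F+\ell F$ linear in $\xi$ shows that $F=0$.

\noindent(c) {\it Let $\cV:=\sum_mv_m\cR^+$ (finite sums). If $D_-F\in\cV$, then
$F\in\cR^+$. If $D_-F=0$, then $F$ depends on $z^+$ only.}

By the $\rho$-image of (b), $F$ is independent of $y^-$. The coefficients of
$\xi^-_m$ in $D_-F$ then show that $F$ is independent of $T$. As $1$ and the $v_m$
are linearly independent functions of $T$, we get $d_-F=0$, so $F\in\cR^+$. If
$D_-F=0$, we also get $e_mF=0$ for all $m$.

The algebra $\cA$ embeds into the algebra of functionals by
\begin{equation}
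\phi_j=-T_j-T_{j+1},\quad w^-_{k,j}=I^+_{j,j-1,\dots,j-k+1},\quad
w^+_{k,j}=e^{\phi_j}s_js_{j+k}I^-_{j+1,\dots,j+k}.
\label{emb}
\end{equation}
To see that this respects $D_\pm$, write \p{sato} for $W^-$ in components:
\begin{equation}
D_-w^-_{k,j}=v_jw^-_{k-1,j-1},\qquad
D_+w^-_{k,j}=w^-_{k+1,j+1}+(-1)^kw^-_{k+1,j}+u_jw^-_{k,j}.
\label{comp}
\end{equation}
The first equation holds by definition, and the second holds for $k=0$. If the
second holds for $k-1$, then $D_-$ maps both of its sides to
$v_j\bigl((-1)^kw^-_{k,j-1}-w^-_{k,j}-u_jw^-_{k-1,j-1}\bigr)$. Both sides lie in $\cS$
and have no constant term, so they agree. The equations for $W^+$ are the
$\rho$-images of \p{comp}, because
$W^+_{jl}=e^{\phi_j}s_js_l\,\rho(W^-_{-j-1,-l-1})$. The last relation, together with
\p{pdo} and \p{dphi}, also yields
\begin{equation}
\delta_{(0,\rho\cP^+)}\ln v_j=\rho\bigl(\delta_{(\cP^+,0)}\ln v_{-j}\bigr).
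\label{mirror}
\end{equation}

Finally, these definitions impose no constraint on $v_j$ besides \p{toda}. By
\p{comp}, $D_+^k\ln v_j$ is a nonzero difference operator with constant coefficients
applied to $w^-_{k,j}$, plus a polynomial in variables of lower degree. Such an
operator is surjective on all sequences and injective on finitely supported ones.
Hence the $v_j$ and the $D_\pm^k\ln v_j$, $k\geq1$, are functionally independent, and
the derivatives can take arbitrary values. Smooth functions of these quantities and of
$z^\pm$ are the {\it local\/} functionals.

\head{4. General solution of the symmetry equation.}
The main result is the following.

\noindent{\bf Theorem.} {\it Even functionals $\sigma_j$ $(j\in\bZ)$ of order at most
$K$ solve \p{sym} if and only if $\sigma_j=\delta_\cP\ln v_j$ for a pair of even
differential operators
\begin{equation}
\cP^\pm=\sum_{p=1}^Kc_p^\pm(z^\pm)\,d_\pm^{\,p}.
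\label{diffop}
\end{equation}
This pair is unique.}

Nothing is assumed about the dependence of $\sigma_j$ on $j$, apart from the common
bound $K$. The ``if'' part follows from section 2, since $M^\pm_{jj}$ has order at
most $K$. The converse is proved in four steps.

First, we show that $X\sigma_j\in\cR^+$ for all $j$ and all $X\in\fn$. This is trivial
in degrees above $K$. Suppose it is true in all degrees above some $k\ge1$, and
let $X\in\fn_{k+1}$ be homogeneous. Since $[X,D_-\}=\sum_mv_m[X,e_m\}$, applying $X$ to
\p{sym} gives
\begin{equation}
(-1)^{k+1}D_-XD_+\sigma_j+\sum_mv_m[X,e_m\}D_+\sigma_j=-\sum_mC_{jm}v_mX\sigma_m\in\cV .
\end{equation}
By \p{XD} and the hypothesis, $[X,e_m\}D_+\sigma_j\in\cR^+$, and
$XD_+\sigma_j=(-1)^kX'\sigma_j$ modulo $\cR^+$. As $D_-\cR^+\subset\cV$, we find
$D_-X'\sigma_j\in\cV$. Hence $X'\sigma_j\in\cR^+$ by (c), and (a) gives the claim in
degree $k$.

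In particular $e^+_m\sigma_j\in\cR^+$, and $e^-_m\sigma_j\in\cR^-$ by the involution
$\rho$. The derivative of $\sigma_j$ with respect to any variable outside $\cR^\pm$ is
thus annihilated by all $e_m^\pm$, and so is independent of $y^\pm$. Therefore
\begin{equation}
\sigma_j=r_j^++r_j^-+h_j(z^+,z^-,T),\qquad r_j^\pm\in\cR^\pm .
\label{split}
\end{equation}

Second, we decouple the two light-cone directions. Put $\nabla^\pm_m:=D_\pm+a^\pm_m$
and $h_{j,m}:=\partial h_j/\partial T_m$. From \p{D} and \p{split},
\begin{align}
D_+D_-\sigma_j={}&\sum_mv_m\bigl(\nabla^+_me^+_m\sigma_j-\nabla^-_me^-_m\sigma_j-h_{j,m}\bigr)
+d_+d_-h_j\nonumber\\
&+\sum_m\bigl(\xi^+_md_-h_{j,m}+\xi^-_md_+h_{j,m}\bigr)
+\sum_{m,l}\xi^-_m\xi^+_lh_{j,ml}.
\label{lhs}
\end{align}
The operator $e^+_le^-_m$ annihilates the right-hand side of \p{sym} and all terms
of \p{lhs} except the last one. Hence $h_j$ is affine in $T$. Then \p{lhs} is a
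combination of $1$ and the $v_m$ with $T$-independent coefficients, whereas the
right-hand side of \p{sym} contains the terms $v_{j+1}T_lh_{j+1,l}$. The functions
$1$, $v_m$, $v_mT_l$ are linearly independent, so $h_{j+1,l}=0$ for all $j,l$.
Comparing the coefficients of $v_m$, we are left with
\begin{equation}
\nabla^+_me^+_m\sigma_j-\nabla^-_me^-_m\sigma_j=C_{jm}\sigma_m .
\label{coef}
\end{equation}
Define $\gamma^\pm_m:=\pm e^\pm_m\sigma_{m-1}$ and
$\sigma^\pm_m:=\nabla^\pm_m\gamma^\pm_m\in\cR^\pm$. For $j=m-1$, eq.~\p{coef} says that
$\sigma_m=\sigma_m^++\sigma_m^-$. For general $j$ it becomes
\[
\nabla^+_m\bigl(e^+_m\sigma_j-C_{jm}\gamma^+_m\bigr)
=\nabla^-_m\bigl(e^-_m\sigma_j+C_{jm}\gamma^-_m\bigr).
\]
The right-hand side is independent of $y^+$, so the bracket on the left vanishes
by (b). We arrive at
\begin{equation}
\sigma^+_j=(D_++a_j)\gamma_j,\qquad e_m\sigma^+_j=C_{jm}\gamma_m .
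\label{chiral}
\end{equation}
These equations imply that $\sigma^+$ solves \p{sym} by itself, and then so does
$\sigma^-$. Both have order at most $K$. In view of \p{mirror}, it suffices to treat a
solution lying in $\cR^+$. Such a solution has $\gamma^-=0$, so $\sigma=\sigma^+$ obeys
\p{chiral}.

Third, we reconstruct the part of $M^+$ above the diagonal. For $i<l$ put
$\nabla_{il}:=D_++a_{i+1}+\dots+a_l$. We claim that there are $M_{il}\in\cR^+$, $i<l$,
with $M_{l-1,l}=\gamma_l$ and
\begin{align}
\nabla_{il}M_{il}&=S_{il},\label{A}\\
e_mM_{il}&=\delta_{m,i}M_{i-1,l}+(-1)^{l-i}\delta_{m,l+1}M_{i,l+1},\label{B}
\end{align}
where $S_{l-1,l}:=\sigma_l$ and $S_{il}:=M_{i+1,l}+(-1)^{l-i}M_{i,l-1}$ for $l-i\ge2$.
For a flow $\delta_{(\cP^+,0)}$ these are just the components of \p{lax} for $M^+$.
Eq.~\p{B} is the chain of substitutions of~\cite{ls,ols1}. There it is an ansatz,
while here it has to be derived.

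Suppose that $M_{il}$ has been constructed for $l-i\le p$, that \p{A} holds for
$l-i\le p$, and that \p{B} holds for $l-i<p$. For $p=1$ this is the case by
\p{chiral}. For $l-i=p$ we then have
\begin{equation}
e_mS_{il}=(\delta_{m,i+1}-\delta_{m,l})M_{il}
+(-1)^p\bigl(\delta_{m,i}M_{i-1,l-1}-\delta_{m,l+1}M_{i+1,l+1}\bigr),
\end{equation}
by \p{chiral} if $p=1$ and by \p{B} if $p\ge2$. On the other hand, \p{XD} gives on
$\cR^+$
\[
e_m\nabla_{il}=-(\nabla_{il}+a_m)e_m+\delta_{m,i}+\delta_{m,i+1}-\delta_{m,l}-\delta_{m,l+1}.
\]
Applying $e_m$ to \p{A} therefore yields
\begin{equation}
(\nabla_{il}+a_m)\,e_mM_{il}=\delta_{m,i}S_{i-1,l}+(-1)^p\delta_{m,l+1}S_{i,l+1}.
\label{key}
\end{equation}
A nonempty sum of $a_n$'s is never zero, as the $\xi$ with the largest label does
not cancel. By (b), the operator $\nabla_{il}+a_m$ is thus injective on $\cR^+$.

There are three cases. For $m\ne i,l+1$, eq.~\p{key} gives $e_mM_{il}=0$. For $m=l+1$,
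it shows that $M_{i,l+1}:=(-1)^pe_{l+1}M_{il}$ obeys \p{A}, which defines the whole
next diagonal. For $m=i$, it then reads
$\nabla_{i-1,l}\,e_iM_{il}=\nabla_{i-1,l}M_{i-1,l}$, whence $e_iM_{il}=M_{i-1,l}$. This
establishes \p{B} for $l-i=p$ and completes the induction.

Fourth, the chain terminates. By construction,
\begin{equation}
M_{i,i+p}=\pm\,e_{i+p}\cdots e_{i+2}e_{i+1}\sigma_i
=\pm\,[e_{i+p},\dots[e_{i+2},e_{i+1}\}\dots\}\,\sigma_i .
\label{nest}
\end{equation}
The second equality holds because every other monomial of the nested bracket ends
in some $e_m$ with $m\ge i+2$, which annihilates $\sigma_i$ by \p{chiral}. The bracket
lies in $\fn_p$, so $M_{i,i+p}=0$ for $p>K$.

If all $M_{il}$ vanish, then $\sigma=0$ by \p{A}. Otherwise let $p$ be the highest
nonzero diagonal. By \p{B}, its entries are annihilated by all $e_m$, so they depend
on $z^+$ only. Eq.~\p{A} on the diagonal $p+1$ gives
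$M_{i+1,i+p+1}=(-1)^pM_{i,i+p}$. Hence
\begin{equation}
M_{i,i+p}=(-1)^{ip}c(z^+),
\label{top}
\end{equation}
with $c$ of parity $p$. By \p{pdo}, this is precisely the highest diagonal of the
matrix $M^+$ of the operator $\cP^+=c\,d_+^{\,p}$. Since \p{A} and \p{B} are linear,
subtracting the flow of this operator from $\sigma$ lowers $p$. After at most $K$
subtractions nothing is left, which proves the existence of \p{diffop}.

As for uniqueness, suppose $\delta_\cP\ln v_j=0$. The contribution of $\cP^-$ lies in
$\cR^-$, so \p{lax} gives $M^+_{j-1,j}=e_j\,\delta_\cP\ln v_{j-1}=0$. By \p{B}, all
higher diagonals of $M^+$ vanish as well, and $\cP^+=0$. Likewise $\cP^-=0$ by
\p{mirror}. The theorem is proved.

\head{5. Completeness of the hierarchy.}
We now apply the theorem to the Sato equations and to three natural subclasses of
symmetries.

\noindent(i) {\it Let $\delta$ be an even derivation of $\cA$ which annihilates $z^\pm$
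and commutes with $D_\pm$, and let the $\delta\phi_j$ have bounded order. Then
$\delta=\delta_\cP$ for a pair of super pseudodifferential operators, unique up to
adding the same constant to both.}

Indeed, after subtracting a flow \p{diffop} we may assume $\delta v_j=0$. Then
$\delta\phi_j=g$ does not depend on $j$, and $D_+D_-g=0$. By (c), $D_+g$ is a function of
$z^+$, which we write as $d_+g^+(z^+)$. By the $\rho$-image of (c), $g^-:=g-g^+$ is a
function of $z^-$. Subtracting the flow of $\cP^\pm=\pm g^\pm$, we reach
$\delta\phi_j=0$, and so $\delta B_\pm=0$. Now $P^\pm:=-(W^\mp)^{-1}\delta W^\mp$ are
strictly triangular, and $[D_\pm,\delta]=0$ gives $\Delta P=[\kappa,P]$ as in \p{comm}.
By (c) and its $\rho$-image, $P^\pm$ depends on $z^\pm$ only. It therefore obeys
\p{cond} and belongs to an operator of negative order, for which $A=0$ and
$\delta=\delta_P$.

If $\delta_\cP=0$, the theorem removes the terms with $p>0$, and $\delta_\cP\phi_j=0$
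makes $c_0^+=c_0^-$ a constant. Once this constant is subtracted, $A=0$ and $P^\pm=0$.
This proves (i).

By \p{alg}, the full algebra of these flows is thus the direct sum of two copies of
the algebra of super pseudodifferential operators, modulo the diagonal constants.
Its differential part consists of two centerless super $W_{1+\infty}$ algebras with
their constants identified. The first half of the argument also solves the
symmetry equation in the form posed in~\cite{ols1,ols2} (where $b_j=-v_j$),
\[
D_+D_-\alpha_j=v_{j+1}(\alpha_{j+1}-\alpha_j)+v_j(\alpha_j-\alpha_{j-1}).
\]
Since $\alpha_j-\alpha_{j-1}$ obeys \p{sym}, its solutions of bounded order are
$\alpha_j=M^+_{jj}-M^-_{jj}$ with differential operators $\cP^\pm$, free terms now
allowed.

To identify the known flows, suppress the labels $\pm$ on $d,\theta,\Lambda,\Pi$ and
on the flows. Let $U^\pm_k$ $(k\ge0)$ be the flow \p{flow} with
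$P^\pm=\pm J(\Lambda^\pm)^{2k}$ and $P^\mp=0$. We have $\Pi^2=-\Lambda^2$. Moreover,
$\epsilon(d-2\theta d^2)$ commutes with $d$, while $\epsilon d$ and $1-2\theta d$
anticommute with it. Hence \p{pdo} gives the dictionary
\begin{equation}
\begin{array}{rcl}
d^{2k+2}&\longleftrightarrow&D_{2k+2},\\[2pt]
\epsilon\,d^{2k+1}&\longleftrightarrow&(-1)^k\epsilon\,\hD_{2k+1},\\[2pt]
\epsilon\,(d-2\theta d^2)d^{2k}&\longleftrightarrow&\epsilon\,(D_{2k+1}-2\theta D_{2k+2}),\\[2pt]
(1-2\theta d)d^{2k}&\longleftrightarrow&U_k-2(-1)^k\theta\,\hD_{2k+1}.
\end{array}
\label{dict}
\end{equation}

\noindent(ii) {\it The solutions of \p{sym} of bounded order without explicit
dependence on $z^\pm$ are the linear combinations of the flows $D^\pm_{2k+2}$ and
$\epsilon\hD^\pm_{2k+1}$. Those without explicit dependence on $x^\pm$ are the linear
combinations of all the flows \p{dict}.}

Indeed, the decomposition $\sigma=\sigma^++\sigma^-$, the extraction \p{nest},
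\p{top} of the leading coefficient, and the subtraction of its flow all preserve
either kind of independence. Thus the $c_p^\pm$ are constant in the first case and
independent of $x^\pm$ in the second. Modulo free terms, the operators in \p{dict} span
all $x$-independent differential operators.

So the two fermionic series of~\cite{note} are the only manifestly supersymmetric
ones. Among translation-invariant symmetries there are exactly two fermionic flows
of the lowest dimension in each direction, namely those of $d$ and
$d-2\theta d^2$. The $N{=}(2|2)$ supersymmetry therefore cannot be enlarged.

The only translation-invariant flows absent from~\cite{note} are those built from the
bosonic $U_k^\pm$, for instance
$U_1^+\phi_j=(-1)^j(D_+^2\phi_j+2\xi_j\xi_{j+1})$. They are the counterparts of the
$U(1)$ flows of the maximal super KP hierarchy~\cite{tkm,ols3}. From \p{alg} and
$J\Lambda=-\Lambda J$, their nonzero brackets with the other series are
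\begin{equation}
\begin{aligned}
{}[U^\pm_k,D^\pm_{2l+1}]&=-2(-1)^{k+l}\,\hD^\pm_{2(k+l)+1},\\
[U^\pm_k,\hD^\pm_{2l+1}]&=-2(-1)^{l}D^\pm_{2(k+l)+1},
\end{aligned}
\end{equation}
and they commute among themselves. Together with the identity operator, which acts
trivially on $v_j$, they complete the algebra of~\cite{note} in each direction to the
Borel subalgebra of the $gl(1|1)$ loop superalgebra.

\noindent(iii) {\it The local solutions of \p{sym} of bounded order are exactly
\begin{equation}
\delta v_j=\sum_\pm D_\pm\Bigl[c^\pm D_\pm v_j
+\bigl(\tfrac12d_\pm c^\pm+(-1)^j\chi^\pm\bigr)v_j\Bigr],
\label{conf}
\end{equation}
with arbitrary even functions $c^\pm(z^\pm)$ and odd functions $\chi^\pm(z^\pm)$.}

To see this, let $\delta_\cP\ln v_j$ be local, with $\cP$ as in \p{diffop}. For an even
function $g(z^+)$, the flow of the pair $(g,0)$ annihilates $v_j$ and hence all local
functionals. By \p{alg}, the flow of $([\cP^+,g],0)$ then annihilates $v_j$. By
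uniqueness, $[\cP^+,g]$ is a multiplication operator. Take $g=x^+$ and
$g=\epsilon\theta^+$, with a new odd constant $\epsilon$. These commutators differentiate
the symbol of $\cP^+$ with respect to $\partial_x$ and $\partial_\theta$. Thus $\cP^+$ is a
vector field, which we write as $c\,d^2+(\frac12dc-\chi)d$. For any such operator,
\p{pdo} and \p{flow} give
$\gamma_j=M^+_{j-1,j}=c\,a_j+\frac12dc+(-1)^j\chi$, and \p{chiral} gives
$\delta v_j=D_+(v_j\gamma_j)$. Adding the $\rho$-image, we obtain \p{conf}.

The vector fields on a superline form the centerless $N{=}2$ superconformal algebra.
Thus \p{conf} is the $N{=}(2|2)$ superconformal invariance familiar from~\cite{eh,ks},
and every other symmetry of bounded order is necessarily nonlocal.

\head{6. Conclusion.}
Within the class of section 3, the Sato equations \p{flow} with \p{pdo} account for
every symmetry of bounded order of the $N{=}(1|1)$ 2DTL equation. Although arbitrary
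smooth functions of arbitrary iterated integrals were admitted, each solution is a
polynomial in integrals with consecutive letters and does not involve the tau
functions.

The bound on the order cannot be dropped. Eq.~\p{sym} can be solved for
$\sigma_{j\pm1}$, so any two functionals $\sigma_0,\sigma_1$ extend to a solution. The
bound holds automatically if the $\sigma_j$ are lattice shifts of one expression with
$j$-dependent coefficients. Our class does not include eigenfunctions of the Lax
operators, nor integrals mixing $D_+^{-1}$ with $D_-^{-1}$ other than the $T_j$, and we
make no claim about symmetries involving them. Periodic, semi-infinite and
one-dimensional reductions also require a separate treatment, since the proof uses
the whole infinite lattice and both light-cone directions.

\end{document}
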